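\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hind}{h_{\mathit{ind}}}
\newcommand{\hS}{\hat{\Sigma}}

\title[The second term in the entropy of isotropic SFTs]{The second term in the entropy of high-dimensional isotropic shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Impose the rules of a one-dimensional shift of finite type along every axis of $\zz^d$. Meyerovitch and Pavlov proved that the entropy of the resulting subshift tends to the independence entropy as $d\to\infty$. We identify the next term. It is an explicit, computable sum of exponentials in $d$, which counts single-site defects in the maximizing cycles. For every nearest-neighbor shift, symmetric or not, and for every shift of finite type with finitely many maximizing cycles, the remaining error is essentially the square of this term. For an arbitrary $k$-step shift there is one further error, at most $(k/(k+1)+o(1))^d$, and this base is optimal for each $k\ge2$. We also show that no computable formula for the rate of convergence can cover all shifts of finite type, since it is undecidable whether the rate is exactly exponential or the limit is reached in finite dimension.
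\end{abstract}

\maketitle

\section{Introduction}

Fill a large $d$-dimensional cube with English letters so that the word \texttt{ADD} cannot be read in the positive direction of any axis, and let $h_d$ be the exponential growth rate, per site, of the number of fillings. Meyerovitch and Pavlov \cite{MP} showed that $h_d\to\frac12\log 650$. This much is already supplied by the arrays with no \texttt{D} on one of the two parity classes of sites. How much do all the other arrays add? Our main theorem gives
\begin{equation}\label{eq:ADD}
h_d=\frac12\log 650+\frac1{50}\left(\frac{16849}{16900}\right)^d+O(0.994^d).
\end{equation}

In general, let $X\subset\Sigma^\zz$ be a nonempty $k$-step shift of finite type (SFT), $k\geq 1$. Its \emph{axial power} $X^{\otimes d}$ consists of the points of $\Sigma^{\zz^d}$ whose restriction to every axis-parallel line belongs to $X$. Write $h_d=h(X^{\otimes d})$ for its topological entropy.

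Consider periodic sequences $w=(w_n)$ of nonempty subsets of $\Sigma$ with $\prod_nw_n\subset X$. The \emph{independence entropy} $\hind$ of $X$, introduced by Louidor, Marcus and Pavlov \cite{LMP}, is the largest possible average of $\log|w_n|$. The sequences attaining it are the \emph{maximizing cycles}. The main theorem of \cite{MP} says that $h_d\to\hind$, and that paper asks for the rate of convergence.

Let $w$ be a maximizing cycle and let $a\notin w_n$. Put $a$ at position $n$, and choose the letter at each other position $j$ independently and uniformly from $w_j$. Let $q_n(w,a)$ be the probability that the result lies in $X$. We will see that $q_n(w,a)<1$. Writing $|w|$ for a period of $w$, define
\begin{equation}\label{eq:omega}
\omega_d=\max_w\ \frac1{|w|}\sum_{n=1}^{|w|}\frac1{|w_n|}\sum_{a\notin w_n}q_n(w,a)^d,
\qquad \rho=\max_{w,n,a}q_n(w,a),
\end{equation}
with $\rho=0$ if there is no such triple $(w,n,a)$. Both maxima reduce to finite, explicit lists. One more constant, $\theta$, measures how sparse a set of sites can be and still determine an array built from maximizing cycles. It is defined in Section~\ref{sec:det}.

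\begin{theorem}\label{main}
For every nonempty $k$-step SFT $X$ and every $\sigma>\max(\rho^2,\theta)$,
\[
h(X^{\otimes d})=\hind+\omega_d+O(\sigma^d).
\]
One always has $\theta\le k/(k+1)$. If $k=1$, or if $X$ has finitely many maximizing cycles, then $\theta=0$.
\end{theorem}

In particular, whenever $\theta<\rho$ we have
\[
h_d-\hind\sim\kappa\rho^d,
\]
where $\kappa$ and $\rho$ are positive rational numbers computable from the forbidden words. When $\theta\ge\rho$, the theorem gives exponential bounds but not an asymptotic formula. One would like a computable formula for every SFT. Our second result shows that none exists, and that the general bound cannot be lowered.

\begin{theorem}\label{limits}
\begin{enumerate}
\item For each $k\ge2$ there is a $k$-step SFT with $\hind=\rho=0$ and $h_d^{1/d}\to k/(k+1)$.
\item From a finite set $T$ of Wang tiles one can compute a $4$-step SFT with $\hind=\rho=0$ such that $h_d=4^{-d}\log2$ for all $d$ if $T$ tiles the plane, and $h_d=0$ for all large $d$ otherwise.
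\end{enumerate}
Consequently no algorithm decides whether $\limsup_d(h_d-\hind)^{1/d}>0$ for a given SFT.
\end{theorem}

Exponential convergence was proved in \cite{LMP} for SFTs with $\hind=0$, and, using work of Galvin and Kahn \cite{GK}, for the hard-square and $3$-coloring shifts. Ordentlich and Roth \cite{OR} treated the run-length limited shifts $RLL(r,\infty)$. The limit theorem was extended to semiconstrained systems in \cite{EMS}.

The closest earlier work concerns \emph{symmetric nearest-neighbor} systems. There $\omega_d$ is the first term of the cluster expansion which Jenssen and Keevash \cite{JK} obtained on even tori. They conjectured a corresponding formula for the pressure on $\zz^d$, which was established by Peled and Spinka \cite{PS}. Those papers also treat weighted models and describe typical configurations in detail, which we do not. What is new in Theorem~\ref{main} is that the constraints may be asymmetric and of any finite range, and that no structure is assumed for the maximizing cycles.

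Here is an outline of the upper bound, which is the main work. Given an invariant measure, we choose a random array of sets which approximates it as well as possible by maximizing cycles, and call the error $\beta$. Rebuilding this array from a sparse sample makes its entropy negligible compared with $\beta$. The letters outside their prescribed sets are then of two kinds. Isolated ones contribute $\omega_d$. The others can be located cheaply, after which conditioning along about $\sqrt d$ directions produces a new approximation whose error is paid for in lost entropy. The new error cannot be less than $\beta$, and so the loss absorbs all the costs of the argument.

Sparse sampling of this kind goes back to Sapozhenko \cite{Sap}; see also \cite{GK,PS}. The conditioning step is a finitary substitute for de Finetti's theorem as used in \cite{MP}, in the manner of \cite{RT}. The encoding in Theorem~\ref{limits}(2) was suggested by the use of tilings in undecidability results for promise constraint satisfaction \cite{Lar}.

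Section~\ref{defns} collects definitions and preliminary facts. Theorem~\ref{main} is proved in Section~\ref{mainproof} and Theorem~\ref{limits} in Section~\ref{error}. Section~\ref{apps} evaluates $\omega_d$ for several models, and Section~\ref{future} lists open problems.

\section{Definitions and preliminaries}\label{defns}

Let $\LL(X)$ be the language of $X$ and $\mathcal F=\Sigma^{k+1}\setminus\LL(X)$. A word of length at least $k+1$ is in $\LL(X)$ exactly when it has no subword in $\mathcal F$. Let $\hS$ be the set of nonempty subsets of $\Sigma$. The letters $C$ and $c$ denote positive constants, which may change from line to line and depend only on $X$ and $\sigma$.

\subsection{Maximizing cycles}
A word $u_0\ldots u_k$ over $\hS$ is \emph{legal} if $\prod u_j\subset\LL(X)$. A word of length at least $k+1$ is \emph{optimal} if each of its subwords of length $k+1$ occurs in a maximizing cycle. Let $Y\subset\hS^\zz$ be the SFT of sequences all of whose subwords of length $k+1$ are optimal.

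For an optimal word $u=u_{-k}\ldots u_k$ and $a\notin u_0$, let $q(u,a)$ be the proportion of choices $b_j\in u_j$, $0<|j|\le k$, for which $b_{-k}\ldots b_{-1}ab_1\ldots b_k\in\LL(X)$. For all other pairs $(u,a)\in\hS^{2k+1}\times\Sigma$ put $q(u,a)=0$. Define
\[
W_d(u)=\frac1{|u_0|}\sum_{a\in\Sigma}q(u,a)^d\le|\Sigma|\max_a q(u,a)^d .
\]
Thus $\omega_d$ is the largest average of $W_d$ along a maximizing cycle.

\begin{lemma}\label{cycles}
\begin{enumerate}
\item Every optimal word occurs in a maximizing cycle, and every periodic point of $Y$ is a maximizing cycle. In particular $\rho=\max q(u,a)$.
\item We have $\rho<1$, and there is a map $f:\hS^{2k}\to\hS$ such that $u_0=f((u_j)_{0<|j|\le k})$ for every optimal $u_{-k}\ldots u_k$.
\item Every stationary $\hS$-valued process $(y_n)$ satisfies
\begin{align}
\EE\log|y_0|&\le\hind+C\,\PP(y_{[0,k]}\text{ not legal})-c\,\PP(y_{[0,k]}\text{ not optimal}),\label{eq:score}\\
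\EE W_d(y_{[-k,k]})&\le\omega_d+C\rho^d\,\PP(y_{[0,k]}\text{ not optimal}).\label{eq:W}
\end{align}
If $y\in Y$ almost surely, then $\EE\log|y_0|=\hind$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View the words $u_0\ldots u_k$ as edges of the de Bruijn graph, with weights $\log|u_0|-\hind$. Closed walks of legal edges have weight at most $0$, with equality exactly for maximizing cycles. Each optimal edge therefore has a legal return walk of opposite weight. A walk of optimal edges, followed by its return walks in reverse order, is a closed walk of weight $0$. This proves the first claim. If the original walk is closed, we have two closed walks of total weight $0$, so each has weight $0$.

(2) Suppose $q(u,a)=1$. In a maximizing cycle containing $u$, add $a$ to the central set of occurrences of $u$, periodically and with period greater than $2k$. All words remain legal and the average increases, which is impossible. So $u_0$ is exactly the set of letters compatible with every choice from the other $u_j$. This defines $f$ where it is needed, and we extend it arbitrarily.

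(3) The law of $y_{[-k,k]}$ is a circulation on the de Bruijn graph whose edges are the words of length $2k+1$. It is thus a convex combination of uniform measures on simple cycles, and it suffices to check the assertions on these finitely many cycles. A cycle containing an illegal word satisfies \eqref{eq:score} when $C$ is large. A legal cycle which is not maximizing satisfies it when $c$ is small. A maximizing cycle has only optimal words. For \eqref{eq:W}, a cycle with only optimal words is maximizing by (1), and on any other cycle we use $W_d\le|\Sigma|\rho^d$. The last assertion also follows from (1).
\end{proof}

The same decomposition shows that the maximum defining $\omega_d$ may be taken over those simple cycles which are maximizing. Hence $\omega_d$ is computable. If $\rho>0$, then $\omega_d\sim\kappa\rho^d$, where $\kappa>0$ is the largest average of $|\{a:q(u,a)=\rho\}|/|u_0|$ along these cycles.

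\subsection{Determining sets}\label{sec:det}
Call $S\subset\zz^\ell$ \emph{determining} if it is invariant under a finite-index subgroup, and any two points of $Y^{\otimes\ell}$ which agree on $S$ are equal. Define
\[
\theta=\inf\{\operatorname{dens}(S)^{1/\ell}:\ \ell\ge1,\ S\subset\zz^\ell\text{ determining}\}.
\]

\begin{lemma}\label{theta}
We have $\theta\le k/(k+1)$. If $k=1$, or if there are finitely many maximizing cycles, then $\theta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cycles}(2), the set $\zz\setminus(k+1)\zz$ is determining. If there are finitely many maximizing cycles, then $Y$ is finite by Lemma~\ref{cycles}(1). If $N$ is a common period of its points, then $\{1,\ldots,N\}+LN\zz$ is determining for every $L$.

For $k=1$ we use an observation from the last section of \cite{MP}. Every $y\in Y^{\otimes2}$ satisfies $y_{v+e_1}=f(y_v,y_{v+e_1+e_2})=y_{v+e_2}$. Hence $\zz\times L\zz$ is determining for every $L$.
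\end{proof}

\subsection{Fields and entropy}
Distances in $\zz^d$ are $\ell^1$ distances. A \emph{window} in direction $i$ is a set $v+\{0,\ldots,k\}e_i$. The \emph{arm} of $v$ in direction $i$ is $\{v+ne_i:0<|n|\le k\}$. For an array $y$ we write $y[v,i]=(y_{v+ne_i})_{|n|\le k}$.

A \emph{field} is a random array on $\zz^d$ with values in a finite set. All fields and random sets under discussion are jointly stationary, and we enlarge the probability space as needed. For a $\hS$-valued field $y$, let $\delta_i(y)$ be the probability that $y$ is not optimal on a given window in direction $i$, and put
\[
\delta(y)=\frac1d\sum_{i=1}^d\delta_i(y).
\]
Note that $y[0,i]$ fails to be optimal with probability at most $(k+1)\delta_i(y)$.

Write $h(x)$ for the entropy per site of a field and $h(x\mid s)=h(x,s)-h(s)$. We use the variational principle, and the standard formula $h(x\mid s)=H(x_0\mid s,x_P)$, where $P$ is the lexicographic past of $0$ (see \cite[Chapter 15]{Geo} for the unconditional case).

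Let $\xi$ take finitely many values $\zeta$, and let $g(\zeta)\ge0$ be measurable with respect to a $\sigma$-algebra $\GG$, with $g(\xi)>0$ almost surely. Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
H(\xi\mid\GG)+\EE\log g(\xi)\le\EE\log\sum_\zeta g(\zeta).
\end{equation}
In particular, suppose that $\xi$ is either blank or one of $M$ symbols, and is blank outside an event $\mathcal E\in\GG$. Giving the blank weight $1$ and each symbol weight $e^{-\lambda}1_{\mathcal E}$, we get
\begin{equation}\label{eq:rare}
H(\xi\mid\GG)\le\lambda\,\PP(\xi\text{ is not blank})+Me^{-\lambda}\,\PP(\mathcal E)\qquad(\lambda\ge0).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Fix $\sigma$ with $\max(\rho^2,\theta)<\sigma<1$, and fix $\theta_1\in(\theta,\sigma)$. We assume throughout that $d$ is large in terms of $X$ and $\sigma$. All terms $o(1)$ tend to zero as $d\to\infty$, uniformly in the fields involved. We begin with the lower bound.

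\begin{lemma}\label{lower}
$h_d\ge\hind+\omega_d-Cd^{2k}\rho^{2d}$.
\end{lemma}

\begin{proof}
Let $w$ attain $\omega_d$ and set $y_v=w_{v_1+\cdots+v_d}$. Call a set \emph{separated} if its points are at mutual distance greater than $2k$. Let $F$ be a large cube, $F^+$ the cube enlarged by $k$ on every side, and $Z\subset F$ a separated set.

Consider the configurations $x$ on $F^+$ with $x_v\notin y_v$ exactly for $v\in Z$, and with $x[v,i]\in\LL(X)$ for all $v\in Z$ and all $i$. Each extends to a point of $X^{\otimes d}$ by arbitrary choices from $y$. The arms of the points of $Z$ are disjoint, so the number of these configurations is
\[
\prod_{v\in F^+}|y_v|\prod_{v\in Z}W_v,\qquad W_v=W_d(y[v,1]).
\]

Enumerate $F$ as $v^1,v^2,\ldots$, and let $\Xi_j$ be the sum of $\prod_{v\in Z}W_v$ over separated $Z\subset\{v^1,\ldots,v^j\}$. Then $\Xi_j=\Xi_{j-1}(1+W_{v^j}\pi_j)$. Here $\pi_j$ is the probability that a set drawn with the weights in $\Xi_{j-1}$ has no point within distance $2k$ of $v^j$. This random set contains any given $v$ with probability at most $W_v\le|\Sigma|\rho^d$, so $\pi_j\ge1-Cd^{2k}\rho^d$. Therefore
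\[
\log(\Xi_j/\Xi_{j-1})\ge W_{v^j}-Cd^{2k}\rho^{2d}.
\]
Sum over $j$ and let $F$ grow.
\end{proof}

The next lemma is a version, allowing errors, of the exponential bound of \cite{LMP} for SFTs of zero independence entropy. It is the only place where $\theta$ is used.

\begin{lemma}\label{erasure}
For every $n\geq1$, every $\hS$-valued field $y$ on $\zz^n$ satisfies
\[
h(y)\le C\theta_1^n+Cn^2\delta(y).
\]
\end{lemma}

\begin{proof}
Choose a determining set $S\subset\zz^\ell$ of density at most $\theta_1^\ell$. By compactness and periodicity there is $N$ with the following property. For each $v\in\zz^\ell$, a configuration on $v+[-N,N]^\ell$ which is optimal on all windows is determined at $v$ by its values on the points of $S$ in that box.

Let $m=\lfloor n/\ell\rfloor$, and divide the first $m\ell$ directions into $m$ groups of $\ell$. Each site is the center of $m$ such boxes, one for each group. Put $\xi_v=y_v$ if one of the boxes centered at $v$ contains a window on which $y$ is not optimal, and let $\xi_v$ be blank otherwise. Then $\PP(\xi_0\text{ is not blank})\le Cn\delta(y)$.

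Let $S_j=S^j\times\zz^{n-j\ell}$. The field $\xi$ and the restriction of $y$ to $S_j$ determine the restriction of $y$ to $S_{j-1}$, by a rule of bounded range. Since $S_0=\zz^n$, it follows that
\[
h(y)\le\operatorname{dens}(S_m)\log|\hS|+H(\xi_0).
\]
Apply \eqref{eq:rare} with $\lambda=n\log(1/\theta_1)$.
\end{proof}

We now modify $y$ slightly so that the coefficient of $\delta(y)$ becomes small.

\begin{lemma}\label{compress}
For every $\hS$-valued field $y$ on $\zz^d$ there is a field $y'$ with
\[
\PP(y'_0\ne y_0)\le C\delta(y),\qquad h(y')\le C\sigma^d+C\delta(y)/d .
\]
\end{lemma}

\begin{proof}
Put $m=\lceil\sqrt d\rceil$, $J=24k$ and $\eta=m^{-1/(4k)}$. At least half of the directions satisfy $\delta_i(y)\le2\delta(y)$. Among them choose disjoint sets $I_1,\ldots,I_J$ of size $m$.

Independently for each $j$, and independently of all other fields, select each point of $\zz^{I_j}$ with probability $\eta$. Let $T_j$ consist of the selected points and of the points having no fully selected arm. Its density is at most $\eta+(1-\eta^{2k})^m\le2\eta$. We regard $T_j$ as a subset of $\zz^d$ by ignoring the coordinates outside $I_j$. Then $T=\bigcap_jT_j$ has density at most $(2\eta)^J\le Cd^{-3}$.

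Define $y^{(0)}=y$, and define $y^{(j)}$ as follows. If $v\in T_j$, let $y^{(j)}_v=y^{(j-1)}_v$. Otherwise take the first direction in $I_j$ in which the arm of $v$ lies in $T_j$, and let $y_v^{(j)}$ be $f$ applied to $y^{(j-1)}$ on that arm. Set $y'=y^{(J)}$.

The computation of $y'_0$ applies $f$ at a bounded number of pairs $(v,i)$. These pairs depend only on the sets $T_j$, and so are independent of $y$. If $y[v,i]$ is optimal for all of them, then $y'_0=y_0$. This proves the first bound.

A move in a direction from $I_j$ does not affect membership in the other sets $T_{j'}$. So $y'$ is computed, by a rule of bounded range, from the sets $T_j$ and the restriction of $y$ to $T$. Let $\zz^n$ be the subgroup spanned by the $n=d-Jm$ unused directions. The sets $T_j$ are invariant under $\zz^n$, so they have zero entropy, and $T$ is a union of cosets of $\zz^n$. By subadditivity over these cosets and Lemma~\ref{erasure},
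\[
h(y')\le Cd^{-3}\,h(y|_{\zz^n})\le Cd^{-3}\bigl(\theta_1^n+d^2\delta(y)\bigr).
\]
Finally, $\theta_1^n\le\sigma^d$ for large $d$.
\end{proof}

The following lemma turns a rough approximation into one whose error is paid for in entropy. It permits a few forbidden words in $x$. Put $K=10k+2$.

\begin{lemma}\label{pin}
Let $x$ be a $\Sigma$-valued field and $s$ any field. Let the $\hS$-valued field $y$ and the random set $U$ be determined by $s$. Suppose that for some $b\ge0$:
\begin{enumerate}
\item[(a)] $\delta(y)+\PP(x_0\notin y_0)\le b$;
\item[(b)] $x_v\in y_v$ for all $v\notin U$, and $\PP(0\in U)\le d^Kb$;
\item[(c)] $\sum_{i=1}^d\PP(x_{\{0,\ldots,k\}e_i}\in\mathcal F)\le Kb$.
\end{enumerate}
Then there is a $\hS$-valued field $A$ such that:
\begin{enumerate}
\item[(i)] $h(x\mid s)\le\hind-c\bigl(\delta(A)+\PP(x_0\notin A_0)\bigr)+o(1)b$;
\item[(ii)] $\PP(A_0\ne y_0)\le Cd^{1/4}b$;
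\item[(iii)] $A_0=y_0$ almost surely on any event, determined by $s$, on which the law of $x_0$ given $s$ and $(x_v)_{v\ne0}$ is uniform on $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h(x\mid s)\le\hind-b$, take $A=y$. By \eqref{eq:score} this covers the case $b=0$. We therefore assume that $h(x\mid s)>\hind-b$.

Let $i_1,\ldots,i_d$ be an independent, uniformly random ordering of the directions. Let $P_t$ be the set of $v$ for which $v_{i_1},\ldots,v_{i_t}$ are not all zero and the first nonzero one is negative. Let $\GG_t$ be generated by the ordering, $s$ and $x_{P_t}$, and put $a_t=H(x_0\mid\GG_t)$. Then
\[
a_0\ge a_1\ge\cdots\ge a_d=h(x\mid s)>\hind-b .
\]

Set $g(a)=1/|y_0|$ for $a\in y_0$, and $g(a)=d^{-K}1_{\{0\in U\}}$ for $a\notin y_0$. By (a), (b) and \eqref{eq:score},
\[
\EE\sum_ag(a)\le1+|\Sigma|b,\qquad \EE\log\frac1{g(x_0)}\le\hind+Cb\log d .
\]
So for any $t$, the law $p_0$ of $x_0$ given $\GG_t$ satisfies
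\begin{equation}\label{eq:KL}
\EE\sum_a\Bigl(p_0(a)\log\frac{p_0(a)}{g(a)}-p_0(a)+g(a)\Bigr)\le\hind-a_t+Cb\log d\le Cb\log d .
\end{equation}
Every summand is nonnegative. Taking $t=0$ gives $a_0\le\hind+Cb\log d$. We can therefore fix $t<\sqrt d$ with
\[
a_t-a_{t+1}\le Cbd^{-1/2}\log d .
\]
Let $p_v$ be the law of $x_v$ given the ordering, $s$ and $x_{v+P_t}$. It depends on the ordering only through $i_1,\ldots,i_t$. Define
\[
\tau=d^{-1/(4k+4)},\qquad A_v=\{a:p_v(a)\ge\tau\}.
\]
For large $d$ these sets are nonempty, and (iii) holds because $0\notin P_t$.

If $a\in y_0\setminus A_0$, its summand in \eqref{eq:KL} is at least $1/(2|\Sigma|)$. Also $\PP(A_0\not\subset y_0)\le\PP(x_0\notin y_0)/\tau$. Hence $\PP(A_0\ne y_0)\le Cb\log d+b/\tau$, which gives (ii).

It remains to prove (i). Let $i=i_{t+1}$ and $V=\{0,\ldots,k\}e_i$. Let $\pi$ be the law of $x_V$ given $\GG_t$. Since $v+P_t=P_t$ for $v\in V$, the product of the marginals of $\pi$ is $Q=\bigotimes_{v\in V}p_v$. The set $v+P_{t+1}$ contains $P_t$ and the sites of $V$ preceding $v$, so the chain rule gives $H(x_V\mid\GG_t)\ge(k+1)a_{t+1}$. Thus the relative entropy satisfies
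\[
\EE\,\mathrm{KL}(\pi\|Q)\le(k+1)(a_t-a_{t+1}).
\]
The variational formula for relative entropy, applied to $-1_{\mathcal F}$, gives
\[
\mathrm{KL}(\pi\|Q)\ge-\pi(\mathcal F)-\log\bigl(1-(1-e^{-1})Q(\mathcal F)\bigr)\ge-\pi(\mathcal F)+\tfrac12Q(\mathcal F).
\]
As $i$ is uniform, (c) gives $\EE\pi(\mathcal F)\le Kb/d$. We conclude that
\[
\nu:=\EE Q(\mathcal F)\le Cbd^{-1/2}\log d .
\]
If $A_V$ is not legal then $Q(\mathcal F)\ge\tau^{k+1}=d^{-1/4}$. So $\PP(A_V\text{ not legal})\le d^{1/4}\nu$.

Put
\[
\delta'=\PP(A_V\text{ not optimal}),\qquad r=\PP(x_0\notin A_0)=\EE\sum_{a\notin A_0}p_0(a).
\]
Suppose that $A[0,i]$ is optimal and $a\notin A_0$. Since $\rho<1$, one of the $k+1$ windows through $0$ in direction $i$ carries a word of $\mathcal F$ with $a$ at $0$ and all other letters taken from $A$. This word has probability at least $p_0(a)\tau^k$ under the corresponding product measure. When $A[0,i]$ is not optimal we simply use $p_0(a)<\tau$. It follows that
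\begin{equation}\label{eq:r}
r\le Cd^{1/4}\nu+C\tau\delta'.
\end{equation}

Let $\xi=x_0$ if $x_0\notin A_0$, and let $\xi$ be blank otherwise. It is blank outside the event $\{0\in U\}\cup\{A_0\ne y_0\}$, which belongs to $\GG_t$ and has probability at most $Cd^Kb$. Apply \eqref{eq:rare} with $\lambda=(K+1)\log d$, and apply \eqref{eq:score} to the process $(A_{ne_i})_n$. We get
\[
a_t\le\EE\log|A_0|+H(\xi\mid\GG_t)\le\hind+Cd^{1/4}\nu-c\delta'+Cr\log d+Cb/d .
\]
Now $\tau\log d\to0$ and $d^{1/4}\nu\log d=o(1)b$. So \eqref{eq:r} yields, with a smaller $c$,
\[
h(x\mid s)\le a_t\le\hind-c(\delta'+r)+o(1)b .
\]

Finally, given $i_1,\ldots,i_t$, the direction $i$ is uniform among the remaining directions and independent of $A$. In the directions $i_1,\ldots,i_t$ we compare $A$ with $y$. This gives
\[
\delta(A)\le\delta'+\frac td\bigl(\delta(y)+(k+1)\PP(A_0\ne y_0)\bigr)\le\delta'+Cd^{-1/4}b,
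\]
and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{theta} and~\ref{lower}, only the upper bound remains. Let $x$ be a field with values in $X^{\otimes d}$. Define
\begin{equation}\label{eq:beta}
\beta=\min_{y,E}\ \bigl(\delta(y)+\PP(x_0\notin y_0,\ 0\notin E)\bigr),
\end{equation}
where $y$ is a $\hS$-valued field and $E$ is a random separated set, both jointly stationary with $x$. The minimum exists by compactness of the set of joint laws. We will prove
\begin{equation}\label{eq:stable}
h(x)\le\hind+\omega_d+C\sigma^d-c\beta,
\end{equation}
which suffices by the variational principle. Applying Lemma~\ref{compress} to a minimizer, we obtain a pair $(y,E)$ with
\begin{equation}\label{eq:y}
\delta(y)+\PP(x_0\notin y_0,\ 0\notin E)\le C\beta,\qquad h(y)\le C\sigma^d+C\beta/d .
\end{equation}

\smallskip\noindent\emph{Step 1: classifying defects.}
Call $v$ a \emph{defect} if $x_v\notin y_v$. Let $B$ be the union of the windows on which $y$ is not optimal. A defect is \emph{lonely} if there is no other defect and no point of $B$ within distance $2k$ of it. Otherwise it is \emph{crowded}. A defect is \emph{exposed} if at most $d^{3/4}$ of its arms contain a defect. Put
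\[
b=\delta(y)+\PP(0\text{ is a crowded defect}).
\]

Among the crowded defects at distance greater than $5k$ from $B$, choose a maximal set $Z$ with mutual distances greater than $10k$. This can be done in a stationary way, by selecting greedily in the order of independent uniform labels. The points of $Z$ are the \emph{seeds}. A seed is \emph{paired} if two exposed crowded defects lie within distance $3k$ of it, and \emph{dense} otherwise. Let $r_2$ and $r_3$ be the probabilities that $0$ is a paired seed and a dense seed, respectively.

Let $v$ be a dense seed. It is crowded and far from $B$, so there is another defect $v'$ within distance $2k$, and $v'$ is crowded too. One of $v,v'$, say $u$, is not exposed. Choose a defect in each of more than $d^{3/4}$ arms of $u$. These are crowded and within distance $3k$ of $v$, so all but at most one of them are not exposed. Each unexposed one, lying in direction $i$ from $u$, has defects in its arms in more than $d^{3/4}-1$ directions $j\ne i$. A defect found in this way differs from $u$ in exactly the coordinates $i$ and $j$, so it is found at most twice.

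Hence there are at least $d^{3/2}/4$ crowded defects within distance $4k$ of $v$. These balls are disjoint for distinct seeds, so stationarity gives
\begin{equation}\label{eq:r3}
r_3\le4d^{-3/2}b .
\end{equation}

\smallskip\noindent\emph{Step 2: marks, patches and weights.}
We define a field $z$ of marks. Each mark has a weight $g$, which may depend on $y$, and some marks have a \emph{patch} of sites.
\begin{itemize}
\item At a lonely defect $v$, the mark is the letter $a=x_v$. Its patch is $v$ together with all its arms, and its weight is $|y_v|^{-1}\prod_{i=1}^dq(y[v,i],a)$.
\item At a paired seed $v$, choose by a fixed rule two exposed crowded defects $u,u'$ within distance $3k$. Let $I$ be the set of directions $i$ for which $u_i=u'_i$ and the arms of $u$ and $u'$ in direction $i$ contain no defect. Then $|I|\ge d-3d^{3/4}$. The mark is $(u-v,u'-v,x_u,x_{u'},I)$. Its patch consists of $u$, $u'$ and their arms in the directions of $I$, and its weight is $\rho^{2|I|}$.
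\item At a dense seed the mark is $*$, and at every other site it is blank. These marks have weight $1$ and no patch.
\end{itemize}
There are $e^{o(d)}$ possible marks for a paired seed. The arms in its patch are pairwise disjoint, because $u$ and $u'$ differ in a coordinate outside $I$. By the choice of distances, distinct patches are disjoint, and $y$ is optimal on every window meeting a patch.

Let $s=(y,z)$. The arms in a patch contain no defects, and the letters at their centers are recorded in the mark. By the definition of $q$, given $s$ the number of possible values of $x$ on the patch of a mark $z_v$ is at most
\begin{equation}\label{eq:count}
g(z_v)\prod_{w\in\text{patch}}|y_w| .
\end{equation}
In particular $g(z_0)>0$ almost surely.

By the AM--GM inequality and \eqref{eq:W}, the expected total weight of the possible lonely marks at $0$ is at most
\[
\frac1d\sum_{i=1}^d\EE W_d(y[0,i])\le\omega_d+C\rho^db .
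\]
The total weight of the possible paired marks is at most $e^{o(d)}\rho^{2d-6d^{3/4}}$. Apply \eqref{eq:gibbs} to $z_0$ given $y$, after multiplying the weights of paired marks by $e^2$ and the weight of $*$ by $\sigma^d$. Using $\log(1+t)\le t$, $\sigma>\rho^2$ and \eqref{eq:r3}, we obtain
\begin{equation}\label{eq:marks}
\begin{split}
H(z_0\mid y)+\EE\log g(z_0)&\le\omega_d+C\rho^db+2\sigma^d-2r_2+r_3\,d\log(1/\sigma)\\
&\le\omega_d+2\sigma^d-2r_2+o(1)b .
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 3: resampling the patches.}
Let $N$ be the union of the patches, which is determined by $s$. Obtain $x'$ from $x$ by replacing the letter at each $w\in N$ with an independent uniform element of $y_w$. Let $\bar x$ be $x$ with the sites of $N$ made blank. Then
\[
h(x'\mid s)=h(\bar x\mid s)+\EE\bigl[1_{\{0\in N\}}\log|y_0|\bigr].
\]
Summing the logarithm of \eqref{eq:count} over the patches meeting a large cube gives
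\[
h(x\mid\bar x,s)\le\EE\bigl[1_{\{0\in N\}}\log|y_0|\bigr]+\EE\log g(z_0).
\]
Therefore
\begin{equation}\label{eq:resample}
h(x\mid s)\le h(x'\mid s)+\EE\log g(z_0).
\end{equation}

Let $U$ be the set of sites within distance $10k$ of $B\cup Z$. We check the hypotheses of Lemma~\ref{pin} for $x'$, $s$, $y$, $U$ and $b$. If $x'_w\notin y_w$, then $w$ is a crowded defect outside $N$. This gives (a). Every crowded defect lies in $U$, by maximality of $Z$. Moreover
\[
\PP(0\in U)\le(2d+1)^{10k}\bigl((k+1)d+1\bigr)b\le d^Kb,
\]
which gives (b).

For (c), consider a window in direction $i$ on which $x'$ is forbidden. It must meet a patch, so $y$ is legal on it, and so it contains a crowded defect $w\notin N$. The patch cannot be that of a lonely defect. It thus belongs to a paired seed within distance $5k$ of $w$, and $w$ determines this seed. The arm of $w$ in direction $i$ meets an axis-parallel line through $u$ or $u'$, say through $u$. Since $w\ne u$, the vector $w-u$ has at most two nonzero coordinates, and $i$ is one of them. So each $w$ accounts for at most four directions, and for at most $4(k+1)\le K$ forbidden windows. By stationarity, (c) holds.

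Let $A$ be the field given by Lemma~\ref{pin}, and put
\[
D=\delta(A)+\PP(x'_0\notin A_0)+2r_2 .
\]
We have $h(x)\le h(y)+H(z_0\mid y)+h(x\mid s)$. Combining this with \eqref{eq:y}, \eqref{eq:marks}, \eqref{eq:resample} and (i) gives
\begin{equation}\label{eq:almost}
h(x)\le\hind+\omega_d+C\sigma^d-cD+o(1)(\beta+b).
\end{equation}

\smallskip\noindent\emph{Step 4: absorbing the errors.}
We show that $\beta\le D$ and $b\le CD$.

Suppose that $x_0\notin A_0$ and that $0$ is not a lonely defect. If $0\notin N$, then $x'_0\notin A_0$. If $0\in N$, then $A_0=y_0$ by (iii), so $0$ is one of the two defects in a paired patch. Hence
\begin{equation}\label{eq:new}
\delta(A)+\PP(x_0\notin A_0,\ 0\text{ is not a lonely defect})\le D .
\end{equation}
The lonely defects form a separated set. Together with $A$, they are a competitor in \eqref{eq:beta}. So $\beta\le D$.

Next, a crowded defect $v$ either lies outside $E$, or has $x_v\notin A_v$, or lies in $E$ and has $A_v\ne y_v$. By \eqref{eq:y} and \eqref{eq:new}, the first two cases have total probability at most $CD$. In the third case Lemma~\ref{cycles}(2) shows that, for each $i$, either one of $y[v,i]$ and $A[v,i]$ is not optimal, or $A$ and $y$ differ somewhere on the arm of $v$ in direction $i$. The arms of the points of $E$ are pairwise disjoint. Summing over $i$ and using stationarity, we get
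\[
d\,\PP(0\in E,\ A_0\ne y_0)\le(k+1)d\bigl(\delta(y)+\delta(A)\bigr)+\PP(A_0\ne y_0).
\]
With (ii), this gives $b\le CD+Cd^{-3/4}b$, and so $b\le CD$.

For large $d$, the last two terms of \eqref{eq:almost} therefore add up to at most $-cD/2\le-c\beta/2$. This proves \eqref{eq:stable}.
\end{proof}

\section{The error term}\label{error}

The constant $\theta$ accounts for the entropy of $Y^{\otimes d}$. We first show that this entropy always affects the rate. Put $\gamma=\limsup_dh(Y^{\otimes d})^{1/d}$.

\begin{proposition}\label{sandwich}
For every nonempty SFT,
\[
\max(\rho,\gamma)\le\limsup_{d\to\infty}\,(h_d-\hind)^{1/d}\le\max(\rho,\theta).
\]
\end{proposition}

\begin{proof}
Theorem~\ref{main} gives the upper bound, and Lemma~\ref{lower} gives the lower bound $\rho$. Let $y$ be distributed according to a measure of maximal entropy on $Y^{\otimes d}$, and choose each $x_v$ independently and uniformly from $y_v$. By Lemma~\ref{cycles}(3), $h(x,y)=h(Y^{\otimes d})+\hind$.

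The set of letters which can replace $x_0$ without leaving $X^{\otimes d}$ contains $y_0$, and it differs from $y_0$ with probability at most $|\Sigma|\rho^d$. So $h(y\mid x)\le Cd\rho^d$ by \eqref{eq:rare}. Hence
\[
h_d-\hind\ge h(Y^{\otimes d})-Cd\rho^d,
\]
which gives the lower bound $\gamma$ when $\gamma>\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
Both constructions use a marker sequence $\alpha\in(\zz/M\zz)^\zz$. Its \emph{phase} $\phi_n=\alpha_{n+1}-\alpha_n$ is required to satisfy $\phi_{n+1}=\phi_n+1$. This is a $2$-step rule. In $d$ dimensions it is satisfied by the \emph{aligned} marker
\[
\alpha_v=\alpha_0+\sum_{i=1}^d\binom{v_i}2,
\]
whose phase at $v$ in direction $i$ is $v_i$ modulo $M$. In each construction no two points of $X$ differ at exactly one site. So maximizing cycles consist of singletons, and $\hind=\rho=0$.

(1) Take $M=k+1$. Add a layer of bits $\varepsilon_n$, and require $\varepsilon_n+\cdots+\varepsilon_{n+k}$ to be even whenever $\phi_n=0$. This is a $k$-step SFT. Over an aligned marker, the cubes $Mg+\{0,\ldots,k\}^d$, $g\in\zz^d$, can be filled independently. Each has $2^{k^d}$ fillings, since the bits on $Mg+\{0,\ldots,k-1\}^d$ are free and determine the rest. So $h_d\ge(k/(k+1))^d\log2$, and Theorem~\ref{main} gives the matching upper bound on the exponential rate.

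(2) Let $\mathcal T$ be the set of triples $(t,t',t'')\in T^3$ such that $t'$ fits to the right of $t$ and $t''$ fits above $t$. If $\mathcal T$ is empty, then $T$ does not tile and we take $X$ to be a single point. Otherwise take $M=4$, and add a layer of tiles $t_n\in T$ and a layer of bits $\varepsilon_n$. Require $t_{n+4}=t_n$ for all $n$. Whenever $\phi_n=0$, require also
\[
t_n=t_{n+1},\qquad(t_{n+1},t_{n+2},t_{n+3})\in\mathcal T,\qquad\varepsilon_n=\varepsilon_{n+1},\qquad\varepsilon_{n+2}=\varepsilon_{n+3}=0 .
\]
This is a nonempty $4$-step SFT.

Call a map $\Phi:\{1,2,3\}^d\to T$ \emph{good} if it reads a triple of $\mathcal T$ along every axis-parallel line. We claim that $h_d=4^{-d}\log2$ if a good map exists, and $h_d=0$ otherwise.

The layers $(\alpha,t)$ have period $8$ in each direction, so only finitely many such pairs occur in $X^{\otimes d}$. Fix one, and join $v$ to $v+e_i$ when the phase at $v$ in direction $i$ is $0$. Call a component of this graph \emph{free} if all phases at all of its sites lie in $\{0,1\}$. The permitted bit layers are exactly those which are constant on the free components and zero elsewhere. If no free component is finite, the bits on a cube are determined by those on its boundary, and they carry no entropy.

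Suppose that there is a finite free component $\Gamma$. Translate so that its lexicographically least point is $0$. Let $w\in\Gamma\cap\{0,1\}^d$, and let $j$ be smaller than every index in the support of $w$. Then $w-e_j\notin\Gamma$, so the phase at $w$ in direction $j$ is not $1$. It is therefore $0$, and $w+e_j\in\Gamma$. By induction $\{0,1\}^d\subset\Gamma$.

Joined sites have equal markers, so $\alpha$ is constant on $\{0,1\}^d$. The marker rule determines $\alpha$ from its values on this cube, so $\alpha$ is aligned. Hence the restriction of $t$ to $\{1,2,3\}^d$ is good, and the free components are the cubes $4g+\{0,1\}^d$. These carry entropy $4^{-d}\log2$. Conversely, a good map extends to a tile layer over an aligned marker, by treating the coordinate value $0$ as $1$ and repeating periodically. This proves the claim.

If $\psi:\zz^2\to T$ is a tiling, then
\[
\Phi(v)=\psi\bigl(|\{i:v_i=2\}|,\ |\{i:v_i=3\}|\bigr)
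\]
is good in every dimension. Conversely, suppose that good maps exist for arbitrarily large $d$, and fix $n$. For each $j\le n$, color a $j$-element set of directions by the map $\{2,3\}^j\to T$ obtained from $\Phi$ by setting all other coordinates equal to $1$. For large $d$, Ramsey's theorem gives $n$ directions which are homogeneous for all these colorings.

Restricting to these directions gives a good map on $\{1,2,3\}^n$ whose value depends only on the word left after deleting the $1$s. Let $\psi(a,a')$ be its value on the word $2^a3^{a'}$, for $a+a'\le n$. When $a+a'<n$, the line through $2^a\,1\,3^{a'}1^{n-a-a'-1}$ in direction $a+1$ shows that
\[
\bigl(\psi(a,a'),\ \psi(a+1,a'),\ \psi(a,a'+1)\bigr)\in\mathcal T.
\]
So $T$ tiles arbitrarily large triangles, and by compactness it tiles the plane.

The final assertion follows from Berger's theorem \cite{Ber} that it is undecidable whether a finite set of Wang tiles tiles the plane.
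\end{proof}

\section{Applications to specific models}\label{apps}

In all of the following examples $\theta=0$, so the error is $O(\sigma^d)$ for every $\sigma>\rho^2$.

\subsection{Nearest-neighbor shifts}
Let $X$ be given by a directed graph in which every vertex lies on a bi-infinite path, and let $N^-(a)$ and $N^+(a)$ be the sets of predecessors and successors of $a$. Then
\[
q_n(w,a)=\frac{|w_{n-1}\cap N^-(a)|}{|w_{n-1}|}\cdot\frac{|w_{n+1}\cap N^+(a)|}{|w_{n+1}|}.
\]
Theorem~\ref{main} gives the following alternative for every such graph. Either $h_d-\hind\sim\kappa\rho^d$ with $\kappa,\rho>0$, or $h_d-\hind$ decays faster than any exponential. For undirected graphs, $\omega_d$ is the expression found in \cite{JK,PS}.

\subsection{Run-length limited shifts}
In $RLL(r,\infty)$, $r\geq1$, any two $1$s are separated by at least $r$ zeros. Sets containing $1$ must be at distance at least $r+1$, so the only maximizing cycle, up to shifts, repeats the word $\{0,1\}\{0\}^r$. A $1$ inserted at one of the $r$ singleton positions forces exactly two free sites to be $0$. So $q=1/4$, and for every $\sigma>1/16$,
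\[
h_d=\frac{\log2}{r+1}+\frac r{r+1}\,4^{-d}+O(\sigma^d).
\]
This sharpens the convergence theorem of \cite{OR}.

In $RLL(0,r)$, the word $0^{r+1}$ is forbidden. Every window must contain the set $\{1\}$, so the only maximizing cycle repeats $\{1\}\{0,1\}^r$. A $0$ inserted at the singleton position is allowed when the two adjacent runs of zeros have total length $j\le r-1$. Hence
\[
\rho=\sum_{j=0}^{r-1}\frac{j+1}{2^{j+2}}=1-\frac{r+2}{2^{r+1}},\qquad
h_d=\frac{r\log2+\rho^d}{r+1}+O(\sigma^d).
\]

\subsection{The word \texttt{ADD}}
We refine the computation of $\hind$ in \cite{MP} to find all maximizing cycles. Give a set $u$ the cost $\log(26/|u|)/\log(26/25)$. This is $0$ for the full alphabet $\Sigma$, is $1$ for sets of size $25$, and exceeds $2$ for smaller sets. The cycle alternating $\Sigma$ and $\Sigma\setminus\{\texttt D\}$ is legal and has average cost $1/2$.

Three consecutive full sets are illegal. So a legal cycle containing $\Sigma$ splits into blocks, each made of a maximal run of $j\ge1$ proper subsets followed by one or two full sets. A block with one full set has average cost at least $1/2$. Equality requires $j=1$ and a set of size $25$. That set lies between two full sets, so it is $\Sigma\setminus\{\texttt D\}$.

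Now consider a block with two full sets. If $j\ge3$, its average cost is at least $3/5$. If $j\le2$, one of its sets omits both \texttt A and \texttt D. Indeed, the last proper subset omits \texttt A. If it contains \texttt D, then $j=2$ and the preceding set omits both letters. So the average cost again exceeds $1/2$.

The alternating cycle is therefore the only maximizing one, up to shifts. A \texttt D inserted at a restricted position can complete the forbidden word as its second or its third letter. These events are disjoint, and have probabilities $1/26^2$ and $1/(25\cdot26)$. Thus
\[
\rho=1-\frac1{676}-\frac1{650}=\frac{16849}{16900},\qquad\omega_d=\frac{\rho^d}{50}.
\]
Since $\rho^2<0.994$, this proves \eqref{eq:ADD}.

\section{Further problems and research directions}\label{future}

\subsection{The rate in the degenerate case}
Theorem~\ref{limits} excludes a computable formula for the rate in general, but not a reduction to the shift $Y$. Is the lower bound in Proposition~\ref{sandwich} always an equality? Our proof would give this if Lemma~\ref{erasure} held for every $\theta_1>\gamma$, even with a larger power of $n$. We do not know whether it does.

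\subsection{Measures of maximal entropy}
By \eqref{eq:stable} and Lemma~\ref{lower}, every measure of maximal entropy on $X^{\otimes d}$ has $\beta=O(\sigma^d)$. Apart from a separated set of defects, such a measure follows maximizing cycles outside a set of exponentially small density. It would be interesting to deduce long-range order from this, and to count these measures for large finite $d$, as asked in \cite{MP}.

\end{document}
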